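\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem]{thm}
\declaretheorem[name=Corollary]{cor}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{The Galois Theory of Quadratic Iteration\\ at Levels with Few Prime Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(x)=x^2+c$ have irreducible iterates and an infinite critical orbit. Jones's finite index conjecture says that the tower of splitting fields of the iterates of $f$ is maximal at all but finitely many levels. We prove unconditionally that, for every $k$, the tower is maximal at all but finitely many levels having at most $k$ distinct prime factors. The result holds over every number field. It also covers every integer $c\neq0,-1,-2$, and in particular $x^2+3$. The main step is a finiteness theorem for perfect powers among products of boundedly many terms of a polynomial orbit, proved by combining a descent with Roth's lemma. We also show that the Jacobians of the curves $y^2=(x-c)f^n(x)$ have open adelic Galois image for all large $n$.
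\end{abstract}

\section{Introduction}

Serre's open image theorem has a conjectural counterpart in arithmetic dynamics, in which iterated preimages take the place of torsion points. Even for quadratic polynomials, the known proofs of this counterpart either require special parameters or assume a conjecture of $abc$ type. In this paper we give an unconditional Diophantine argument which needs no congruence or sign condition on the parameter.

We begin with notation. Let $K$ be a number field and let $f(x)=x^2+c\in K[x]$. Write $f^n$ for the $n$-th iterate, $K_n$ for its splitting field, and
\[c_n=f^n(0).\]
Suppose that $0$ has infinite orbit. Then the iterated preimages of $0$ form a binary rooted tree $\mathbb{T}_\infty$, and $G_\infty(f)=\varprojlim\Gal(K_n/K)$ is a subgroup of $\Aut(\mathbb{T}_\infty)$ of index
\[\big|\Aut(\mathbb{T}_\infty):G_\infty(f)\big|=\prod_{n\geq1}\frac{2^{2^{n-1}}}{[K_n:K_{n-1}]}.\]
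We call the level $n$ \emph{maximal} if the $n$-th factor is $1$. When the iterates of $f$ are irreducible, Jones's conjecture \cite[Conjecture 3.11]{JonesSurvey} predicts that all but finitely many levels are maximal.

Hindes \cite{Hindes} deduced this for integers $c$ from the Hall--Lang conjecture, and it also follows from the $abc$ conjecture \cite{GNT,HindesPoints}. Unconditional proofs for certain congruence classes and thin families of integers $c$ are due to Stoll \cite{Stoll92} and Li \cite{Li20,Li21}. Stoll \cite{Stoll26} has recently extended them to about half of the rational numbers outside an interval. These arguments use quadratic characters, and they do not apply to $c=3$, for example. For general $c$, the published unconditional results reach, to our knowledge, only the prime levels, where Siegel's theorem is available; see \cite{Jones08} and \cite{HJM}.

Let $\omega(n)$ be the number of distinct prime factors of $n$. Recall that $f$ is \emph{eventually stable} if the number of irreducible factors of $f^n$ in $K[x]$ is bounded. Our main result is the following.

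\begin{restatable}{thm}{Main}\label{thm:main}
Let $f(x)=x^2+c\in K[x]$ be eventually stable, and suppose that $0$ has infinite orbit. Then for every $k\geq1$, we have
\[\Gal(K_n/K_{n-1})\cong(\Z/2\Z)^{2^{n-1}}\]
for all but finitely many $n$ with $\omega(n)\leq k$. In particular, this holds over $\Q$ for every integer $c\neq0,-1,-2$.
\end{restatable}

\begin{remark}
Theorem \ref{thm:main} does not prove the finite index conjecture. It shows that $\omega(n)\to\infty$ along any infinite sequence of non-maximal levels. Remark \ref{rem:limit} explains why the method stops there. The proof is ineffective. It works equally well for $x^d+c$ when $K$ contains the $d$-th roots of unity.
\end{remark}

If the iterates are irreducible and the level $n$ is not maximal, then $\prod_{i\mid n}c_i^{\mu(n/i)}$ is a square up to finitely many classes. For prime $n$ this gives an integral point on one of finitely many curves. Already for $n=2p$, it gives a point on a quadratic twist which moves with $n$, and this is where \cite{Hindes} appeals to the Hall--Lang conjecture. We instead regard each factor of the product as a separate variable. This leads to a statement about polynomials of any degree, whose basic case is $q=0$, $g(x)=x$ and $a_n=c_n$.

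\begin{restatable}{thm}{Powers}\label{thm:powers}
Let $f\in K[x]$ have degree $d\geq2$ and separable iterates, and suppose that the orbit $c_n=f^n(0)$ is infinite. Let $g\in K[x]$ be a nonconstant divisor of $f^q$ for some $q\geq0$, and put $a_n=g(c_{n-q})$ for $n>q$. Fix a prime number $\ell$, an integer $m\geq1$, and a finite set $S$ of primes of $K$. Then there are only finitely many nonempty sets $I\subset\{q+1,q+2,\dots\}$ with $|I|\leq m$ such that, for some integers $e_i$ prime to $\ell$,
\begin{equation}\label{relation}
v_\p\Big(\prod_{i\in I}a_i^{e_i}\Big)\equiv0\pmod{\ell}\qquad\text{for all }\p\notin S.
\end{equation}
\end{restatable}

For instance, the fields $K(\sqrt{c_n})$ are pairwise distinct for large $n$. Perfect powers among single terms of an orbit were studied by Cahn, Jones and Spear \cite{CJS}. Ostafe, Pottmeyer and Shparlinski \cite{OPS} studied ratios of two terms, with a varying starting point. When $0$ has infinite orbit and the gap between the terms is unbounded, their result assumes the $abc$ conjecture.

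A prime $\p$ is a \emph{primitive divisor} of $c_n$ if $v_\p(c_n)>0$ and $v_\p(c_i)=0$ for $1\leq i<n$. The existence of primitive divisors in critical orbits is well understood \cite{Rice,DH,Krieger}. Theorem \ref{thm:powers} gives control of their multiplicities.

\begin{restatable}{cor}{Primitive}\label{cor:primitive}
In the setting of Theorem \ref{thm:powers}, suppose that $f'(0)=0$, and fix $k\geq1$. Then for all but finitely many $n$ with $\omega(n)\leq k$, there is a primitive divisor $\p\notin S$ of $c_n$ with $\ell\nmid v_\p(a_n)$.
\end{restatable}

Our last result concerns the curves
\[C_n:y^2=f^n(x)\qquad\text{and}\qquad B_n:y^2=(x-c)f^n(x)\]
attached to $f=x^2+c$. Hindes \cite{Hindes} showed that the Jacobian $J(C_n)$ is isogenous to $J(B_1)\times\dots\times J(B_{n-1})$. He also showed that these factors have complex multiplication when $c=-2$, and that they are simple over $\Q$ when $c\equiv-2$ modulo a prime $p\equiv\pm3\bmod 8$. Combining primitive divisors with a criterion of Yelton \cite{Yelton}, we find that they are as generic as possible when the critical orbit is infinite.

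\begin{restatable}{thm}{Jacobians}\label{thm:jac}
Let $f(x)=x^2+c\in K[x]$ have irreducible iterates, and suppose that $0$ has infinite orbit. For all but finitely many $n$, we have $\End_{\bar K}J(B_n)=\Z$, and the Galois action on the torsion of $J(B_n)$ has open image in $\GSp_{2^n}(\widehat{\Z})$. If $K=\Q$, there are at most $24$ exceptional $n$. If moreover $c\in\Z$, there is none with $n\geq2$.
\end{restatable}

Section 2 collects the divisibility properties of the sequence $c_n$ and gives the short proof of Theorem \ref{thm:jac}. Section 3 contains the approximation argument and the proofs of Theorems \ref{thm:main} and \ref{thm:powers}.

\section{Jacobians of Curves Defined by Iteration}

The following facts are standard (compare \cite{Stoll92,Jones08,Rice}). We prove them because they are used throughout.

\begin{lemma}\label{lem:div}
Let $f\in K[x]$, suppose that $c_n=f^n(0)\neq0$ for all $n\geq1$, and let $\p$ be a prime at which $f$ has integral coefficients.
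\begin{enumerate}
\item If $\p$ divides $c_i$ and $c_{i'}$, and $0\leq s\leq i\leq i'$, then $c_{i-s}\equiv c_{i'-s}\bmod\p$.
\item Suppose that $f'(0)=0$ and that $\p$ is a primitive divisor of $c_r$. Then $v_\p(c_i)=v_\p(c_r)$ if $r\mid i$, and $v_\p(c_i)=0$ otherwise.
\item Suppose that $f=x^d+c$ and that $\p\nmid d$ is a primitive divisor of $c_n$. Then $f^{n-1}$ is separable modulo $\p$. Modulo any prime of $\bar K$ above $\p$, exactly one root of $f^{n-1}$ is congruent to $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first statement, $c_{i'-i}\equiv f^{i'-i}(c_i)=c_{i'}\equiv0$, and so $c_{i'-s}=f^{i-s}(c_{i'-i})\equiv c_{i-s}$.

In the second statement, $0$ has exact period $r$ modulo $\p$, so $\p\mid c_i$ if and only if $r\mid i$. For $i\geq1$ the polynomial $f^i$ has no linear term. Hence $c_{i+r}=f^i(c_r)\equiv c_i\bmod c_r^2$, and the claim follows by induction.

For the third, we have $(f^{n-1})'=d^{n-1}\prod_{i=0}^{n-2}(f^i)^{d-1}$. A common root of $f^i$ and $f^{n-1}$ modulo $\p$ would give $\p\mid c_{n-1-i}$, which is excluded. Finally, $f^{n-1}(c)=c_n\equiv0$.
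\end{proof}

Note that $x^d+c$ is automatically integral at a primitive divisor, since $v_\p(c)<0$ forces $v_\p(c_n)<0$ for all $n\geq1$.

The next criterion is due to Yelton \cite{Yelton}, who proves a more precise statement for curves with integral coefficients. We include a proof of the form that we need.

\begin{proposition}\label{prop:yelton}
Let $F\in K[x]$ be monic and irreducible of even degree $D$, let $c\in K$, and let $J$ be the Jacobian of $y^2=(x-c)F(x)$. Suppose that there is a prime $\p\nmid2$ at which $c$ and $F$ are integral, such that $F$ is separable modulo $\p$ and $\p\mid F(c)$. Then the Galois action on the Tate module $T_2J$ has open image in $\GSp_D(\Z_2)$.
\end{proposition}

\begin{proof}
For a root $\alpha$ of $F$, let $e_\alpha=[(\alpha,0)-(c,0)]$. Under the usual description of $J[2]$ by even sets of branch points \cite[Chapter IIIa]{Mumford}, the $e_\alpha$ form a basis of $J[2]$. Any two distinct $e_\alpha$ pair nontrivially under the Weil pairing.

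Fix a prime of $\bar K$ above $\p$, and let $\alpha$ be the root congruent to $c$. We work over a finite extension of $K_\p$ which splits $F$. The reduced curve is irreducible with a single node. Hence $J$ is semistable, and the identity component of its reduction is an extension of the Jacobian of the normalization by a torus of dimension one \cite[\S\S9.2, 9.7]{BLR}. The Tate module of this torus is a direct summand $\Z_2\delta_\alpha$ of $T_2J$. By \cite[Expos\'e IX]{SGA7}, inertia acts nontrivially on $T_2J$ and trivially on $T_2J/\Z_2\delta_\alpha$. It also preserves the Weil pairing. So the Galois image contains a transvection
\[x\mapsto x+t\langle x,\delta_\alpha\rangle\delta_\alpha,\qquad t\neq0.\]

Next we identify $\delta_\alpha$ modulo $2$. The class $e_\alpha$ is also represented by $\sum_{\beta\neq\alpha}\big((\beta,0)-\infty\big)$, where $\beta$ runs over the other roots of $F$. This divisor reduces into the smooth locus, and on the normalization it becomes the divisor of $y/(x-c)$. Thus $e_\alpha$ reduces into the torus. Since $\p\nmid2$, reduction is injective on $2$-torsion, and it follows that $\delta_\alpha\equiv e_\alpha\bmod2$.

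As $F$ is irreducible, conjugation gives such a transvection for every root $\alpha$. The resulting vectors $\delta_\alpha$ form a basis of $V=T_2J\otimes\Q_2$, and $\langle\delta_\alpha,\delta_\beta\rangle\neq0$ for $\alpha\neq\beta$. Identify $\operatorname{Sym}^2V$ with $\mathfrak{sp}(V)$ by letting $uu'$ act as $x\mapsto\langle x,u\rangle u'+\langle x,u'\rangle u$. The Lie algebra of the Galois image contains each $\delta_\alpha^2$, and hence also
\[[\delta_\alpha^2,\delta_\beta^2]=-4\langle\delta_\alpha,\delta_\beta\rangle\,\delta_\alpha\delta_\beta.\]
It therefore contains $\mathfrak{sp}(V)$. The multiplier is the cyclotomic character, which has open image, and the result follows.
\end{proof}

\Jacobians*

\begin{proof}
Suppose that $c_{n+1}$ has a primitive divisor $\p\nmid2$. By Lemma \ref{lem:div}(3), Proposition \ref{prop:yelton} applies with $F=f^n$, so the $2$-adic image is open. Every endomorphism of $J(B_n)$ commutes with an open subgroup of this image, whence $\End_{\bar K}J(B_n)=\Z$.

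The Mumford--Tate group contains the connected $2$-adic monodromy group. So it equals $\GSp_{2^n}$, and the Mumford--Tate conjecture holds at $2$. By \cite[Theorem 4.3]{LP} it then holds at every prime. An abelian variety with Mumford--Tate group $\GSp$ which satisfies this conjecture has open adelic image \cite{CM}.

It remains to find $\p$. Let $h$ be the absolute logarithmic height, so that $h(1/c_n)=h(c_n)\asymp2^n$. The point $0$ is not exceptional for $f$. Hence Silverman's theorem \cite[Theorem E]{Silverman} shows that each fixed place contributes $o(2^n)$ to $h(1/c_n)$. If $c_n$ has no odd primitive divisor, then by Lemma \ref{lem:div}(2) the odd primes together contribute at most $\sum_{i\leq n/2}h(c_i)=O(2^{n/2})$. This is impossible for large $n$.

Now let $K=\Q$. If $c$ is integral at $2$, then $c_2=c^2+c$ is even. So every primitive divisor of $c_{n+1}$ is odd when $n\geq2$. By Krieger \cite{Krieger}, at most $23$ terms $c_n$ have no primitive divisor. When $c\in\Z$, every $c_n$ with $n\geq3$ has one, by Doerksen and Haensch \cite{DH}.
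\end{proof}

\begin{remark}
The factors $J(B_n)$ have distinct dimensions. For integers $c$ as in Theorem \ref{thm:jac} and $n\geq2$, it follows that $\End_{\bar\Q}J(C_n)\otimes\Q\cong\big(\End_{\bar\Q}J(B_1)\otimes\Q\big)\times\Q^{n-2}$.
\end{remark}

The multiplicity of $\p$ played no part above, because a nonzero power of a transvection is again a transvection. On the tree $\mathbb{T}_\infty$ the corresponding element has order two, and the multiplicity becomes the main difficulty.

\section{Dynamical Galois Groups and Perfect Powers}

For a place $w$ of a number field $L$, let $|\cdot|_w$ extend the standard absolute value of $\Q$, and put $\nu_w=[L_w:\Q_w]/[L:\Q]$. Thus $h(x)=\sum_w\nu_w\log^+|x|_w$. The height of a polynomial is the projective height of its vector of coefficients. We use Roth's lemma in the form given in \cite[Lemma 6.3.7]{BG}.

\begin{lemma}[Roth]\label{lem:roth}
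Let $Q\in\bar\Q[Z_1,\dots,Z_M]$ be nonzero, with $\deg_{Z_i}Q\leq d_i$ for positive integers $d_i$. Let $z\in\bar\Q^M$ and $0<\sigma\leq1/2$. Suppose that
\[d_{i+1}/d_i\leq\sigma\quad(i<M)\qquad\text{and}\qquad\min_i d_ih(z_i)\geq\sigma^{-1}\big(h(Q)+4Md_1\big).\]
Then $Q(z+T)$ contains a monomial $T_1^{j_1}\cdots T_M^{j_M}$ with $\sum j_i/d_i\leq2M\sigma^{1/2^{M-1}}$.
\end{lemma}

Call a polynomial in $L[Z_1,\dots,Z_M]$ \emph{split} if it is a product, possibly empty, of factors $1-\rho Z_i$ with $\rho\in L^*$. The next proposition limits the number of split polynomials that can take $\ell$-th power values at one point. For $M=1$ it belongs to the circle of ideas of Runge, Sprind\v{z}uk and Bombieri \cite{Bombieri}. The passage to several variables follows the pattern of Roth's theorem. What matters for us is that in (\ref{count}) the degree of $L$ is not raised to the power $M$.

\begin{proposition}\label{prop:approx}
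Let $\ell$ be prime, and let $K\subset L$ be number fields such that $L$ contains the $\ell$-th roots of unity. Let $v$ be a place of $K$ and let $0<\kappa\leq1$. Let $R_1,\dots,R_\Delta\in L[Z_1,\dots,Z_M]$ be split polynomials with distinct classes in $L(Z)^*/L(Z)^{*\ell}$. Suppose that
\begin{equation}\label{count}
\Delta\geq2\,[L:\Q]^2\,(14/\kappa)^M.
\end{equation}
Then there is a constant $A$ such that no $z\in(K^*)^M$ satisfies all of the following conditions:
\begin{enumerate}
\item[(i)] $h(z_1)\geq A$, and $h(z_{i+1})\geq A\,h(z_i)$ for $i<M$;
\item[(ii)] $\nu_v\log|z_i|_v\leq-\kappa\,h(z_i)$ for all $i$;
\item[(iii)] $R_a(z)\in L^{*\ell}$ for all $a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that such a point $z$ exists for arbitrarily large $A$. Implied constants will be independent of $A$ and $z$, and $o(\cdot)$ refers to $A\to\infty$. Put
\[h_i=h(z_i),\qquad H=Ah_M,\qquad r_i=\lceil H/h_i\rceil,\qquad\lambda=4M/\kappa.\]
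Then
\begin{equation}\label{sizes}
H\leq r_ih_i\leq2H,\qquad r_{i+1}/r_i\leq2/A,\qquad r_1\leq2H/A.
\end{equation}
In particular, $r_1$ and $h_M$ are $o(H)$. For $\bj\in\Z_{\geq0}^M$ write $|\bj|=\sum j_i$, and define the \emph{weight} $\wt(\bj)=\sum j_i/r_i$. We have
\begin{equation}\label{weights}
|\bj|\leq r_1\wt(\bj)\qquad\text{and}\qquad H\wt(\bj)\leq\sum j_ih_i\leq2H\wt(\bj).
\end{equation}

We will need a bound for binomial series. The number $\binom{1/\ell}{n}$ has absolute value at most $1$ and denominator dividing $\ell^{2n}$. Let $D=\max_a\deg R_a$, and consider a product of at most $D$ series $(1-\beta T_i)^{1/\ell}$. Suppose that each $\beta$ attached to $T_i$ satisfies $|\beta|_w\leq G_i$. Then the coefficient of $T^{\bj}$ in the product has $w$-adic absolute value at most
\begin{equation}\label{binomial}
\Lambda_w^{|\bj|}\prod_iG_i^{j_i},
\end{equation}
where $\Lambda_w=2^D$ for archimedean $w$ and $\Lambda_w=|\ell|_w^{-2}$ otherwise.

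\medskip
\textbf{Step 1: The auxiliary functions.} Let $\theta_a\in L[[Z]]$ be the $\ell$-th root of $R_a$ with constant term $1$. Using (iii), choose $y_a\in L^*$ with $y_a^\ell=R_a(z)$. Let $w$ be a place of $L$ above $v$. By (ii), the series $\theta_a$ converges at $z$ in $L_w$ when $A$ is large. Hence $y_a=\zeta_{a,w}\theta_a(z)$ in $L_w$, for some $\ell$-th root of unity $\zeta_{a,w}\in L$.

We look for polynomials $P_a\in\Z[Z]$ with $\deg_{Z_i}P_a\leq r_i$ such that, for every $w\mid v$, the series
\[\Phi_w=\sum_{a=1}^\Delta\zeta_{a,w}P_a\theta_a\in L[[Z]]\]
has no monomial of weight less than $\lambda$. If $\wt(\bj)<\lambda$, then the cube $\bj+[0,1]^M$ lies in the simplex $t_i\geq0$, $\sum t_i/r_i\leq\lambda+M$. So the number of such $\bj$ is at most
\[\frac{(\lambda+M)^M}{M!}\prod r_i\leq(5e/\kappa)^M\prod r_i\leq(14/\kappa)^M\prod r_i.\]

There are at most $[L:\Q]$ places $w\mid v$. After we clear denominators and expand in an integral basis of $L$, each pair $(w,\bj)$ gives $[L:\Q]$ linear equations over $\Z$ for the coefficients of the $P_a$. Since $|\bj|\leq\lambda r_1$, the entries of these equations have size $e^{O(r_1)}$. By (\ref{count}), the number $\Delta\prod(r_i+1)=e^{O(r_1)}$ of unknowns is at least twice the number of equations. Siegel's lemma \cite[\S2.9]{BG} now provides such $P_a$, not all zero, with coefficients of size $e^{O(r_1)}$.

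\medskip
\textbf{Step 2: A nonzero Taylor coefficient.} Define
\[Y_a(T)=y_a\prod\Big(1-\frac{\rho}{1-\rho z_i}T_i\Big)^{1/\ell}\in L[[T]],\]
where the product runs over the factors $1-\rho Z_i$ of $R_a$. Thus $Y_a^\ell=R_a(z+T)$. These polynomials are distinct modulo $\ell$-th powers, so by Kummer theory the $Y_a$ are linearly independent over $L(T)$. Put
\[\Psi(T)=\sum_aP_a(z+T)Y_a(T).\]

The product of the linear forms $\sum_a\zeta_aX_a$, taken over all $\Delta$-tuples of $\ell$-th roots of unity, equals $\Pi(X_1^\ell,\dots,X_\Delta^\ell)$ for an integer polynomial $\Pi$ depending only on $\ell$ and $\Delta$. Let
\[Q=\Pi(P_1^\ell R_1,\dots,P_\Delta^\ell R_\Delta)\in L[Z].\]
Then $Q(z+T)$ is the product of the series $\sum_a\zeta_aP_a(z+T)Y_a(T)$. None of them is zero, and one of them is $\Psi$. Hence $Q\neq0$, and $\Psi$ divides $Q(z+T)$ in $L[[T]]$. Moreover $h(Q)=O(r_1)$, and $\deg_{Z_i}Q\leq Cr_i$ for a constant positive integer $C$.

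We apply Lemma \ref{lem:roth} with $d_i=Cr_i$ and $\sigma=C'/A$, where $C'$ is a sufficiently large constant. Its hypotheses hold for large $A$ by (\ref{sizes}), since $d_ih_i\geq H\geq Ar_1/2$. So $Q(z+T)$ has a monomial of weight $o(1)$, and the same is then true of its divisor $\Psi$. Let
\[\xi\,T^{\bj},\qquad\xi\in L^*,\qquad\wt(\bj)=o(1),\]
be such a term of $\Psi$.

\medskip
\textbf{Step 3: The height of $\xi$.} For any place $w$ of $L$, let $G_{i,w}$ be the maximum of $1$ and the numbers $|\rho/(1-\rho z_i)|_w$, over the factors $1-\rho Z_i$ of all the $R_a$. Then $\sum_w\nu_w\log G_{i,w}=O(h_i)$. We also have $h(y_a)=O(h_M)$.

Each coefficient of $P_a(z+T)$ has absolute value at most $\prod_i\max(1,|z_i|_w)^{r_i}$, multiplied by $e^{O(r_1)}$ if $w$ is archimedean. Applying (\ref{binomial}) to $Y_a/y_a$, we obtain
\[\log^+|\xi|_w\leq\sum_ir_i\log^+|z_i|_w+\sum_a\log^+|y_a|_w+\sum_ij_i\log G_{i,w}+O(r_1),\]
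where the last term occurs only for $w$ above $\ell$ or $\infty$. Summing over $w$ and using (\ref{sizes}) and (\ref{weights}) gives
\begin{equation}\label{upper}
h(\xi)\leq2MH+o(H).
\end{equation}

\medskip
\textbf{Step 4: The size of $\xi$ above $v$.} Let $w\mid v$, and write $\Phi_w=\sum\phi_{\bu}Z^{\bu}$. By (\ref{binomial}), there is a constant $E\geq1$ with $|\phi_{\bu}|_w\leq e^{O(r_1)}E^{|\bu|}$. By (ii), for large $A$ we have
\begin{equation}\label{small}
2E|z_i|_w\leq\tfrac12\exp\Big(-\frac{3\kappa h_i}{4\nu_v}\Big).
\end{equation}

The Taylor series of $\zeta_{a,w}\theta_a$ at $z$ is an $\ell$-th root of $R_a(z+T)$ in $L_w[[T]]$ with constant term $y_a$. It is therefore $Y_a$. Thus $\Psi$ is the Taylor series of $\Phi_w$ at $z$, and in $L_w$ we have
\[\xi=\sum_{\bu\geq\bj,\ \wt(\bu)\geq\lambda}\binom{\bu}{\bj}\phi_{\bu}\,z^{\bu-\bj}.\]
Here $\big|\binom{\bu}{\bj}\big|_w\leq2^{|\bu|}$, and $\sum(u_i-j_i)h_i\geq(\lambda-\wt(\bj))H$ by (\ref{weights}). So by (\ref{small}), the term of index $\bu$ has absolute value at most
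\[e^{O(r_1)}(2E)^{|\bj|}\,2^{-|\bu-\bj|}\exp\Big(-\frac{3\kappa}{4\nu_v}(\lambda-\wt(\bj))H\Big).\]

Since $3\kappa\lambda/4=3M$, summing over $\bu$ gives $\nu_v\log|\xi|_w\leq-3MH+o(H)$. Finally $\sum_{w\mid v}\nu_w=\nu_v$, and so
\[h(\xi)=h(1/\xi)\geq-\sum_{w\mid v}\nu_w\log|\xi|_w\geq3MH-o(H).\]
This contradicts (\ref{upper}) when $A$ is large.
\end{proof}

To apply the proposition we need many $\ell$-th powers in few variables. A descent produces as many as we like from a single relation (\ref{relation}), but only after a field extension. We compensate for the degree of that extension by using many relations at once.

\Powers*

\begin{proof}
\textbf{Step 1: A place at which the orbit escapes.} At almost all places every $c_n$ is integral. Since the orbit is infinite, Northcott's theorem gives a place $v$ of $K$ at which it is unbounded. For large $|x|_v$ we have $\log|f(x)|_v=d\log|x|_v+O(1)$, and it follows that $\log|c_n|_v\gg d^n$ for large $n$. We also have $h(c_n)=\hat h\,d^n+O(1)$, where $\hat h>0$ is the canonical height of $0$. Hence there is $0<\kappa\leq1$ with
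\begin{equation}\label{escape}
\nu_v\log|c_n|_v\geq\kappa\,h(c_n)\qquad\text{for all large }n.
\end{equation}

\medskip
\textbf{Step 2: The shape of the relations.} Suppose that there is an infinite sequence of distinct sets $I$ satisfying (\ref{relation}). We may take $1\leq e_i\leq\ell-1$. After passing to a subsequence, we may assume that $|I|$ and the ordered list of exponents are constant. We may also assume that $\min I$, and each gap between consecutive elements of $I$, is either constant or tends to infinity.

The largest element of $I$ tends to infinity. We delete the elements which stay constant, and we enlarge $S$ so that (\ref{relation}) still holds. The sets now have the form
\[I=\bigsqcup_{b=1}^{\tau}(n_b+J_b),\qquad1\leq\tau\leq m.\]
Here each $J_b$ is a fixed finite set of integers with least element $0$, and the exponent $e_{b,t}$ of the index $n_b+t$ is fixed. Along the sequence,
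\begin{equation}\label{gaps}
n_1\to\infty\qquad\text{and}\qquad n_{b+1}-n_b\to\infty.
\end{equation}

\medskip
\textbf{Step 3: Descent.} For $s>q$, let $\mathcal{A}$ be the set of roots of $g\circ f^{s-q}$. This polynomial divides $f^s$, so it has $N=d^{s-q}\deg g$ distinct roots. Fix $s$ so large that
\begin{equation}\label{choice}
\ell^{N-1}\geq2(14/\kappa)^m.
\end{equation}

Let $L_0$ be a number field containing $K$, the $\ell$-th roots of unity, and the roots of $f^{s+t}$ for all $t\in\bigcup J_b$. Choose a finite set $S_0$ of primes of $L_0$, containing those above $S$, such that outside $S_0$ the polynomials $f$ and $g$ are integral with unit leading coefficients and the elements of $\mathcal{A}$ are pairwise incongruent. We may assume that $n_1>s$. Put
\[\delta_\alpha=\prod_{i\in I}(c_{i-s}-\alpha)^{e_i}\qquad(\alpha\in\mathcal{A}).\]
These are nonzero $S_0$-integers, and their product is $\prod_{i\in I}a_i^{e_i}$ up to an $S_0$-unit.

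We claim that they are pairwise coprime outside $S_0$. Suppose that $\PP\notin S_0$ divides both $c_{i-s}-\alpha$ and $c_{i'-s}-\alpha'$. Applying $f^s$ shows that $\PP$ divides $c_i$ and $c_{i'}$. By Lemma \ref{lem:div}(1), $\alpha\equiv c_{i-s}\equiv c_{i'-s}\equiv\alpha'$, so $\alpha=\alpha'$. This proves the claim.

By (\ref{relation}) and the claim, $\ell$ divides $v_\PP(\delta_\alpha)$ for all $\alpha$ and all $\PP\notin S_0$. The classes in $L_0^*/L_0^{*\ell}$ with this property form a finite group, by the finiteness of the class group and the unit theorem. Adjoining their $\ell$-th roots gives a number field $L$, \emph{independent of $I$}, with
\begin{equation}\label{descent}
\delta_\alpha\in L^{*\ell}\qquad\text{for all }\alpha\in\mathcal{A}.
\end{equation}

\medskip
\textbf{Step 4: Split polynomials.} Attach to $I$ the point
\[z(I)=(1/c_{n_1-s},\dots,1/c_{n_\tau-s})\in(K^*)^\tau.\]
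For $\alpha\in\mathcal{A}$, define
\[R_\alpha(Z_1,\dots,Z_\tau)=\prod_{b=1}^\tau\ \prod_{t\in J_b}\ \prod_{f^t(\rho)=\alpha}(1-\rho Z_b)^{e_{b,t}}.\]
Each $\rho$ is a root of $f^{s+t}$, so it lies in $L$. It is nonzero because $0$ is not periodic. Thus $R_\alpha$ is a split polynomial, and it does not depend on $I$. Factoring $c_{n_b+t-s}-\alpha=f^t(c_{n_b-s})-\alpha$, we find that
\[\delta_\alpha=\gamma\,R_\alpha(z(I)),\]
where $\gamma\in K^*$ does not depend on $\alpha$.

Let $\mathcal{X}$ be the set of $x\in\{0,\dots,\ell-1\}^{\mathcal{A}}$ with $\sum x_\alpha\equiv0\bmod\ell$, and put $R_x=\prod R_\alpha^{x_\alpha}$. By (\ref{descent}),
\begin{equation}\label{values}
R_x(z(I))\in L^{*\ell}\qquad\text{for all }x\in\mathcal{X}.
\end{equation}
If $\alpha\in\mathcal{A}$ and $t>0$, then $f^s(f^t(\alpha))=c_t\neq0$, so $f^t(\alpha)\notin\mathcal{A}$. Hence $1-\alpha Z_1$ has multiplicity exactly $e_{1,0}x_\alpha$ in $R_x$. It follows that the $\ell^{N-1}$ polynomials $R_x$ are distinct modulo $\ell$-th powers.

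\medskip
\textbf{Step 5: Many relations at once.} Choose $U$ with $2^U\geq2[L:\Q]^2$. Take $U$ disjoint sets $Z^{(1)},\dots,Z^{(U)}$ of $\tau$ variables each, and consider the products
\[R_{x^{(1)}}(Z^{(1)})\cdots R_{x^{(U)}}(Z^{(U)}),\qquad x^{(1)},\dots,x^{(U)}\in\mathcal{X}.\]
These are split polynomials in $M=\tau U$ variables, and they are distinct modulo $\ell$-th powers. By (\ref{choice}), their number is
\[\Delta=\ell^{(N-1)U}\geq2^U(14/\kappa)^{mU}\geq2[L:\Q]^2(14/\kappa)^M.\]
Let $A$ be the constant that Proposition \ref{prop:approx} attaches to them.

Now choose members $I_1,\dots,I_U$ of our sequence, with $I_1$ far out and each one far beyond the previous one. Let $z=(z(I_1),\dots,z(I_U))$. By (\ref{gaps}) and $h(c_n)=\hat h\,d^n+O(1)$, we can arrange that $z$ satisfies (i). It satisfies (ii) by (\ref{escape}), and (iii) by (\ref{values}). This contradicts Proposition \ref{prop:approx}.
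\end{proof}

We now turn to critical orbits.

\Primitive*

\begin{proof}
Write $f^q=g\,g^*$. Since $f^q$ is separable, there are $u,u^*\in K[x]$ with $ug+u^*g^*=1$. Enlarge $S$ so that, outside $S$, the polynomials $f,g,g^*,u,u^*$ are integral and $c_1,\dots,c_q$ are units.

Let $\p\notin S$. If $\p$ divides $c_i=a_i\,g^*(c_{i-q})$, then it divides exactly one of the two factors. By Lemma \ref{lem:div}(1), which factor it divides does not depend on $i$. So there is $\epsilon_\p\in\{0,1\}$ with $v_\p(a_i)=\epsilon_\p v_\p(c_i)$ for all $i>q$.

For $n>q$, let $I_n$ be the set of divisors $i>q$ of $n$ with $n/i$ squarefree. Then
\[v_\p\Big(\prod_{i\in I_n}a_i^{\mu(n/i)}\Big)=\epsilon_\p\sum_{i\mid n}\mu(n/i)\,v_\p(c_i).\]
By Lemma \ref{lem:div}(2), the right side equals $v_\p(a_n)$ if $\p$ is a primitive divisor of $c_n$, and it is $0$ otherwise. Thus, if the conclusion fails for $n$, then $I_n$ satisfies (\ref{relation}). We have $|I_n|\leq2^{\omega(n)}$ and $\max I_n=n$, so Theorem \ref{thm:powers} with $m=2^k$ leaves only finitely many such $n$.
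\end{proof}

The passage from primitive divisors to Galois groups is the ramification argument of \cite{Jones08,HJM}.

\Main*

\begin{proof}
We treat $f=x^d+c$ for any $d\geq2$, assuming that $K$ contains the $d$-th roots of unity. The iterates of $f$ are separable because $0$ is not periodic. The number of irreducible factors of $f^n$ is nondecreasing and bounded, so it is constant from some level $q$ onward. For $n>q$, the monic irreducible factors of $f^{n-1}$ are therefore the polynomials $g\circ f^{n-1-q}$, where $g$ runs over those of $f^q$.

Apply Corollary \ref{cor:primitive} to each such $g$ and each prime $\ell\mid d$, with $S$ the set of primes dividing $d$. For all but finitely many $n$ with $\omega(n)\leq k$, it gives for each pair $(g,\ell)$ a primitive divisor $\p\nmid d$ of $c_n$ at which
\[g(c_{n-q})=\prod_{g(f^{n-1-q}(\alpha))=0}(c-\alpha)\]
has valuation prime to $\ell$. Fix such an $n$.

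Let $\PP$ be a prime of $K_{n-1}$ above $\p$. By Lemma \ref{lem:div}(3), it is unramified over $\p$, and $v_\PP(\alpha-c)$ is nonzero for exactly one root $\alpha$ of $f^{n-1}$. This $\alpha$ is a root of $g\circ f^{n-1-q}$, and $\ell\nmid v_\PP(\alpha-c)$. As $g\circ f^{n-1-q}$ is irreducible, each of its roots arises in this way from a conjugate of $\PP$.

Thus for every root $\alpha$ of $f^{n-1}$ and every prime $\ell\mid d$, there is a prime of $K_{n-1}$ at which $\alpha-c$ has valuation prime to $\ell$, while $\alpha'-c$ is a unit for all other roots $\alpha'$. Consequently, $\prod(\alpha-c)^{x_\alpha}$ is a $d$-th power in $K_{n-1}$ only if $d$ divides every $x_\alpha$. The field $K_n$ is generated over $K_{n-1}$ by the $d$-th roots of the $\alpha-c$. So Kummer theory gives $\Gal(K_n/K_{n-1})\cong(\Z/d\Z)^{d^{n-1}}$.

Finally, let $d=2$ and let $c\neq0,-1,-2$ be an integer. Then $c_n\to\infty$. If $c=1$, all iterates are irreducible \cite{Stoll92}. Otherwise we argue as in \cite{HJM}, taking a prime $p\mid c$. Since $f^n\equiv x^{2^n}\bmod p$, every monic irreducible factor of $f^n$ has constant term divisible by $p$. So there are at most $v_p(c_n)=v_p(c)$ factors, and $f$ is eventually stable.
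\end{proof}

\begin{remark}\label{rem:limit}
The bound on $\omega(n)$ enters through (\ref{choice}). A relation with $2^{\omega(n)}$ terms requires a descent of depth $s=\omega(n)+O(1)$. Step 5 then needs a number of relations which grows with the degree of the corresponding field $L$. If the non-maximal levels were very sparse and $\omega(n)$ grew quickly along them, there would never be enough relations at a given depth. We cannot exclude this, even for $x^2+3$. Step 5 is also the source of the ineffectivity.
\end{remark}

A natural next question is whether Theorem \ref{thm:main} can be made effective, or uniform in $c$, for a fixed $k$. A uniform version would bear on the question of \cite{Hindes} and \cite{Stoll26} of whether maximality at the first few levels forces maximality at all of them.

\end{document}
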